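\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Per}{Per}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\surf}{\mathrm{surf}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\rightharpoonup}
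\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sd}{\mathsf{d}}

\begin{document}
\begin{center}
\begin{LARGE}
The time dependent von Kármán equations for brittle\\[2mm] atomistic plates: the optimal range of validity
\end{LARGE}
\\[0.6cm]
Claude. Autonomous unpublished manuscript
\\[0.8cm]
\end{center}

\begin{abstract}
We obtain the time-dependent von Kármán equations as a limit of Newton's equations for a crystal of thickness $h$ and lattice constant $\eps$ whose interaction potential may blow up in compression and allow for fracture, as Lennard-Jones potentials do. Under a discrete form of Ball's growth condition, convergence holds whenever $\eps\gg h^{7/2}$, and in all regimes if the potential is coercive. Counterexamples show that it can fail at $\eps=h^{7/2}$ and that the growth condition cannot be omitted.
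\end{abstract}

\section{Introduction}

This paper determines how thick a crystalline plate with breakable bonds may be, relative to its lattice constant, if its motion is to be governed by the von Kármán equations.

In continuum elasticity the von Kármán functional was obtained as a $\Gamma$-limit by Friesecke, James and Müller \cite{FJM06}. Convergence of equilibria is due to Müller and Pakzad \cite{MP}, and convergence of time dependent solutions to Abels, Mora and Müller \cite{AMM}. These two results require the stress to grow at most linearly. For equilibria, Mora and Scardia \cite{MS} replaced this by Ball's condition $|DW(F)F^T|\le C(1+W(F))$ from \cite{Ball}, which permits blow-up under compression.

For particle systems with lattice constant $\eps$ and thickness $h$, Braun and Schmidt \cite{BrS} proved $\Gamma$-convergence for quadratically coercive potentials. They also treated Lennard-Jones potentials if $\eps\gg h^{5/3}$, when the total energy is too small to break a single bond. The dynamic problem was solved by Buchberger and Schmidt \cite[Theorem~2.3]{BuS} for quadratically coercive potentials with linearly growing derivative. Each of these two assumptions excludes Lennard-Jones interactions.

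For such interactions the von Kármán energy $h^5$ pays for cracks of area $h^5/\eps$. A crack across the plate has area of order $h$, so the natural guess for the range of validity is $\eps\gg h^4$. This guess is correct for compactness (Proposition~\ref{prop:compact}), but not for the equations. Our main result, Theorem~\ref{thm:main}, extends the theorem of \cite{BuS} in two ways. Linear growth is replaced by a condition of Ball's type in all regimes, and coercivity is removed whenever $\eps\gg h^{7/2}$. In terms of the number $\nu$ of atomic layers this means $\nu\ll\eps^{-5/7}$, compared with $\nu\ll\eps^{-2/5}$ in the static result of \cite{BrS}. Theorem~\ref{thm:sharp} shows that this range is optimal and that some growth condition is necessary. The exponent has a mechanical explanation. At $\eps=h^{7/2}$ one can afford to cut bars of unit length and diameter $h^{3/2}$ out of the plate and to erect them as a truss, whose stiffness $h^3$ matches the bending stiffness of the plate.

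Nonlinear bending theories with fracture are known for two-dimensional beams \cite{Sch}, for ultrathin rods \cite{SZ}, and for plates with voids under a curvature penalization \cite{FKZ}. Here we need rigidity in three dimensions without any control on the geometry of the cracks. We obtain it by lifting segments, as in John's work on quasi-isometries \cite{John}, combined with a slicing argument in the spirit of \cite{CCF} and with the linear result of Cagnetti, Chambolle and Scardia \cite{CCS}. As in \cite{Ball,MS}, our test functions are composed with the deformation. The second new ingredient is a construction of test functions which are nearly rigid on moving fragments.

\subsection{Notation}
We put $x'=(x_1,x_2)$ for $x\in\R^3$ and denote the columns of a matrix $A$ by $A_i$. Greek indices take the values $1,2$, and $\Per$ is the perimeter in $\R^3$. The index $n$ is usually dropped from $\eps_n$ and $h_n$.

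\section{Models and results}

\subsection{Kinematics of the atomic model}
We use the model of \cite{BuS}. Let $S\subset\R^2$ be a bounded Lipschitz domain and let $h_n=(\nu_n-1)\eps_n\to0$, where either $\nu_n\equiv\nu\ge2$ or $\nu_n\to\nu=\infty$. Put $\delta=1/(\nu-1)$, so that $\delta=0$ if $\nu=\infty$. The atoms are the points of
\[
\Lambda_n=\eps\Z^2\times\{-\tfrac h2,-\tfrac h2+\eps,\dots,\tfrac h2\},
\]
and those with $x'\in\bar S$ are called free. A deformation is a map $y:\Lambda_n\to\R^3$ with $y(x)=x$ at all other atoms.

The slab $\Sigma=\R^2\times(-\frac h2,\frac h2)$ is tiled by lattice cells. Let $Z=(\xi^1,\dots,\xi^8)$ list the corners of $[-\frac12,\frac12]^3$, with $\xi^{i+4}=\xi^i+e_3$. On the cell with center $c$ the discrete gradient $\bar\nabla y\in\R^{3\times8}$ has the columns
\[
\frac1\eps\Big(y(c+\eps\xi^i)-\frac18\sum_{j=1}^8y(c+\eps\xi^j)\Big).
\]
A tilde denotes the interpolation which is trilinear on each cell. We set
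\[
w=h^{-1}(y-\mathrm{id}),\qquad U=(h^{-1}\tilde w',\tilde w_3),\qquad
\langle f,g\rangle_n=\frac{\eps^3}{h}\sum_{x\text{ free}}f(x)\cdot g(x),
\]
and write $\|\cdot\|_n$ for the associated norm. Fix an open square $D\supset\bar S$. Functions on $\Sigma$ are also regarded as functions of $(x',z)=(x',x_3/h)$ on $\Omega=D\times(-\frac12,\frac12)$. The symbol $\nabla\tilde y$ always means the gradient with respect to $x$.

\subsection{The energy and the quadratic forms}
The energy per unit volume is
\[
E_n(y)=\int_\Omega W(z,\bar\nabla y)\,dx'\,dz .
\]
Here $W(z,A)$ equals $W_\cell(A)$, plus $W_\surf(A_1,\dots,A_4)$ in the bottom layer of cells, plus $W_\surf(A_5,\dots,A_8)$ in the top layer. We always assume that $W_\cell$ and $W_\surf$ are continuous with values in $[0,\infty]$, are $C^1$ where they are finite, and are invariant under rotations and translations. They vanish at $Z$ and $(\xi^1,\dots,\xi^4)$, respectively, and are $C^2$ near these points. We consider the following conditions on matrices with $\sum_iA_i=0$, where $c>0$:
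\begin{itemize}
\item[(N)] $W_\cell(A)\ge c\min\{\dist^2(A,SO(3)Z),1\}$.
\item[(C)] $W_\cell(A)\ge c\dist^2(A,SO(3)Z)$.
\item[(G)] $|D_AW(z,A):B|\le C(1+W(z,A))$ whenever $W(z,A)<\infty$ and $|B_i-B_j|\le|A_i-A_j|$ for all $i,j$.
\end{itemize}
Condition (G) is the lattice analogue of Ball's condition.

If $\nu<\infty$, let $Q_z$ be the quadratic form $D_A^2W(z,Z)$ and let $\bar z$ be the midpoint of the layer of cells containing $z$. If $\nu=\infty$, let $Q_z=D^2W_\cell(Z)$ and $\bar z=z$. For symmetric $P,K\in\R^{2\times2}$ let $\cG_z(P,K)\in\R^{3\times8}$ consist of the values at $\xi^1,\dots,\xi^8$ of the field
\begin{equation}\label{eq:field}
\xi\mapsto\Big(\big(P+(\bar z+\delta\xi_3)K\big)\xi',\ -\tfrac\delta2\,\xi'\cdot K\xi'\Big).
\end{equation}
The quadratic form of the plate is
\[
\mathcal Q(P,K)=\int_{-1/2}^{1/2}\min_{b\in\R^3}Q_z\big(\cG_z(P,K)+(b\otimes e_3)Z\big)\,dz .
\]
For $\nu=\infty$ it is the classical form $Q_2(P)+\frac1{12}Q_2(K)$, and $Q_2$ is positive definite by (N).

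\subsection{Equations of motion}
Let $I_T=[0,T]$, or $I_T=[0,\infty)$ if $T=\infty$. With $\bar\nabla^*$ the adjoint of $\bar\nabla$ for the counting measures, Newton's equations for the free atoms read, in rescaled time,
\begin{equation}\label{eq:newton}
h^2\partial_t^2y_n=-\bar\nabla^*D_AW(\cdot,\bar\nabla y_n)+h^3g(t,x')e_3 .
\end{equation}
Given displacements $u$ and $v$, put
\[
G_1=\sym\nabla u+\tfrac12\nabla v\otimes\nabla v,\qquad G_2=-\nabla^2v .
\]
The symmetric matrices $N,M$ are defined by $N:P+M:K=\mathcal Q[(G_1,G_2),(P,K)]$, where the bracket denotes the associated bilinear form.

\begin{definition}
A \emph{weak solution} of the von Kármán equations is a pair of functions $u\in L^\infty_\loc(I_T;H^1_0(S;\R^2))$ and $v\in L^\infty_\loc(I_T;H^2_0(S))\cap W^{1,\infty}_\loc(I_T;L^2(S))$ such that, in the sense of distributions,
\begin{equation}\label{eq:vK}
(1+\delta)(\partial_t^2v-g)=\Div\Div M+\Div(N\nabla v),\qquad \Div N=0 .
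\end{equation}
\end{definition}

\begin{remark}
These are the equations derived in \cite[Section~4.1]{BuS}. The version printed in Definition~2.1 there differs from them by the factor $1+\delta$ and by two signs.
\end{remark}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume \textup{(N)} and \textup{(G)}, and suppose that
\[
\text{\textup{(C)} holds}\qquad\text{or}\qquad h_n^{7/2}/\eps_n\to0 .
\]
Let $g\in L^1_\loc(I_T;C(\bar S))$ and let $y_n$ be maximal solutions of \eqref{eq:newton} with
\begin{equation}\label{eq:data}
h^{-4}E_n(y_n(0))+\|\partial_tw_n(0)\|_n+\|w_n(0)\|_n\le C .
\end{equation}
Then $y_n$ exists on all of $I_T$, and there is a weak solution $(u,v)$ of \eqref{eq:vK} such that the following holds along a subsequence.
\begin{itemize}
\item[(i)] $\tilde w_n\to ve_3$ in $L^\infty_\loc(I_T;L^q(\Omega))$ for $q<2$, and $\partial_t\tilde w_n\wsto\partial_tv\,e_3$ in $L^\infty_\loc(I_T;L^2(\Omega))$.
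\item[(ii)] There are $u_n\wsto u$ in $L^\infty_\loc(I_T;H^1_0(S;\R^2))$ such that $U_n'(t)-u_n(t)+z\nabla v(t)\to0$ in measure on $\Omega$ for every $t$.
\item[(iii)] $v$ and $\partial_tv$ are weakly continuous in $H^2_0(S)$ and $L^2(S)$, respectively. Moreover $\tilde w_n(0)\wto v(0)e_3$ in $L^2(\Omega)$, and $\langle\partial_tw_n(0),\phi e_3\rangle_n\to(1+\delta)\int_S\partial_tv(0)\phi$ for $\phi\in C_c(S)$.
\item[(iv)] Under \textup{(C)} the bound on $w_n(0)$ in \eqref{eq:data} is automatic, $q=2$ is allowed in \textup{(i)}, and $U_n\wsto(u-z\nabla v,v)$ in $L^\infty_\loc(I_T;H^1(\Omega;\R^3))$.
\end{itemize}
If $h_n^5/\eps_n^3\to0$, in particular for finitely many layers, all these conclusions hold under \textup{(N)} alone.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $S=(-2,2)^2$, $g=0$ and $W_\surf=0$. In each of the cases
\begin{itemize}
\item[a)] $\eps_n=h_n^{7/2}$, and \textup{(N)} and \textup{(G)} hold,
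\item[b)] $\eps_n=h_n^3$, and \textup{(C)} holds,
\end{itemize}
there are a smooth $W_\cell$, independent of $n$, a sequence $h_n\to0$, and time independent solutions of \eqref{eq:newton} and \eqref{eq:data} such that $\tilde w_n\to ve_3$ in $L^1(\Omega)$, but $(u,v)$ is not a weak solution of \eqref{eq:vK} for any $u$.
\end{theorem}

\begin{remark}
The assumptions of \cite{BuS} are (C) and $|D_AW|\le C(1+|A|)$. They imply $|D_AW||A|\le C(1+W)$ and hence (G), so Theorem~\ref{thm:main} contains the main theorem of \cite{BuS}, up to the choice of interpolation. The potential in Theorem~\ref{thm:sharp}\,a) is constructed for the purpose. We do not know whether the Lennard-Jones potential itself admits such equilibria.
\end{remark}

\begin{example}
Let $V(r)=(r^{-6}-1)^2$ and
\[
W_\cell(A)=\frac14\sum_{\text{edges}}V(|A_i-A_j|)+\frac12\sum_{\text{face diagonals}}V\big(|A_i-A_j|/\sqrt2\big)+W_{\rm or}(A),
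\]
where $W_{\rm or}\ge0$ is a smooth frame indifferent bump around the reflected cubes, cf.\ \cite[Section~2]{BrS}. Let $W_\surf$ be given by the two sums over a single face. Then (N) holds, and (G) follows from $r|V'(r)|\le C(1+V(r))$. Morse potentials and other inverse powers are covered in the same way.
\end{example}

\section{Preparations}

In this section all deformations satisfy $E_n(y)\le Ch^4$ and (N) is assumed. Constants depend on the deformations only through this bound, and $n$ is large.

\subsection{Interpolation and known rigidity results}
By equivalence of norms, on each cell and for every $F\in\R^{3\times3}$,
\begin{equation}\label{eq:interp}
c\sup|\nabla\tilde y-F|\le|\bar\nabla y-FZ|\le C\fint|\nabla\tilde y-F| .
\end{equation}
Similarly, $\|w\|_n$ and $\|\tilde w\|_{L^2(\Omega)}$ are comparable. If $\tilde w_n$ converges in measure to a uniformly continuous function $f(x')$, then the fraction of free atoms with $|w_n-f|>\kappa$ tends to zero for every $\kappa>0$.

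Let $d=\min\{\dist(\bar\nabla y,SO(3)Z),1\}$ on $\Sigma$, and $d=0$ elsewhere. We fix a small $\theta>0$ and call a cell \emph{broken} if $d\ge\theta$ on it, and \emph{intact} otherwise. Then
\begin{equation}\label{eq:area}
\int_\Sigma d^2\,dx\le Ch^5,\qquad \cA:=\eps^2\,\#\{\text{broken cells}\}\le Ch^5/\eps .
\end{equation}
For two intact cells with a common face, the nearest rotations differ by at most $C$ times the sum of the two values of $d$.

\begin{theorem}\label{thm:known}
Let $1<p<\infty$.
\begin{itemize}
\item[a)] \textup{(\cite{FJM02}, \cite[Section~2.4]{CS})} If $Q$ is a box of bounded aspect ratio and $f\in W^{1,p}(Q;\R^3)$, then $\|\nabla f-R\|_{L^p(Q)}\le C\|\dist(\nabla f,SO(3))\|_{L^p(Q)}$ for some $R\in SO(3)$.
\item[b)] \textup{(\cite[Theorem~6]{FJM06})} If $\int_\Omega\dist^2(\nabla\tilde y,SO(3))\le Ch^4$, there is $R\in H^1(D;SO(3))$ with $\|\nabla\tilde y-R\|_{L^2(\Omega)}\le Ch^2$ and $\|\nabla R\|_{L^2(D)}\le Ch$.
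\item[c)] \textup{(\cite{CCS}, applied to $f\chi_{\Omega\setminus\omega}$)} For Lipschitz $f:\Omega\to\R^3$ and $\omega\subset\Omega$ of finite perimeter there are $\hat\omega\supset\omega$ and $\hat f\in W^{1,p}(\Omega;\R^3)$ with $\hat f=f$ outside $\hat\omega$,
\[
\Per(\hat\omega)\le C\Per(\omega),\qquad\|\sym\nabla\hat f\|_{L^p(\Omega)}\le C\|\sym\nabla f\|_{L^p(\Omega\setminus\omega)} .
\]
\end{itemize}
\end{theorem}

We apply c) to sequences for which the last norm is bounded, $\Per(\omega_n)\to0$, and $f_n\to0$ in measure on $\{x'\notin\bar S\}$. Then $|\hat\omega_n|\to0$, and Korn's inequality shows that $\hat f_n$ is bounded in $W^{1,p}$.

\subsection{Rigidity in the presence of broken cells}

\begin{lemma}\label{lem:local}
If $\theta$ and $\eta$ are small enough, the following holds. Suppose that $B_{5r}(p)\subset\Sigma$ meets at most $\eta r^2/\eps^2$ broken cells, and let $\bar d=\fint_{B_{5r}(p)}d$. Then there is an isometry $\iota$ of $\R^3$ such that $|\tilde y-\iota|\le Cr\bar d$ on a subset of $B_r(p)$ of relative measure at least $0.99$.
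\end{lemma}

\begin{proof}
We omit the center $p$. Let $K$ be the union of the closed broken cells meeting $B_{5r}$ and let $K^+$ be its $\eps$-neighborhood. Then $|K^+|\le C\eta r^2\eps$, and $\eps\le r$ unless $K=\emptyset$. Near each point of $B_{5r}\setminus K$ the gradient $\nabla\tilde y$ is within $C\theta$ of a fixed rotation. Hence $\tilde y$ is locally a $(1+C\theta)$-bi-Lipschitz homeomorphism there.

For $a\in B_r\setminus K$ and $|\xi|\le2r$ let $s\mapsto T_{s\xi}a$ be the maximal curve in $B_{5r}\setminus K$ which starts at $a$ and satisfies
\[
\tilde y(T_{s\xi}a)=\tilde y(a)+s\xi,\qquad 0\le s\le1 .
\]
Its speed is at most $(1+C\theta)|\xi|\le3r$, so it exists up to $s=1$ unless it runs into $K$. By uniqueness of lifts, $T_{s\xi}$ is injective on its open domain. Locally it is a translation conjugated by $\tilde y$. Therefore
\begin{equation}\label{eq:push}
\int\psi(T_{s\xi}a)\,da\le2\int_{B_{5r}}\psi\qquad\text{for all }\psi\ge0 .
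\end{equation}
A curve from $a\notin K^+$ which runs into $K$ spends time at least $\eps/3r$ in $K^+$. By \eqref{eq:push} with $\psi=\chi_{K^+}$, the set of $a$ for which $T_\xi a$ is undefined has measure at most $C\eta r^3$. For almost all other $a$ we have $|T_\xi a-a|\le|\xi|+Cr\int_0^1d(T_{s\xi}a)\,ds$. Let $L$ be large. By \eqref{eq:push} with $\psi=d$ and Chebyshev's inequality, the point $b=T_\xi a$ exists and satisfies
\begin{equation}\label{eq:lower}
|b-a|\le|\tilde y(b)-\tilde y(a)|+Lr\bar d
\end{equation}
for all but a fraction $C(\eta+1/L)$ of the pairs $(a,\xi)$.

The map $(a,\xi)\mapsto(a,T_\xi a)$ is injective, since $\xi=\tilde y(T_\xi a)-\tilde y(a)$, and its Jacobian is at least $1-C\theta$. Its image lies in $\{(a,b):a\in B_r,\ |b-a|\le2r(1+C\theta)\}$, and this set contains $B_r\times B_r$. Comparing volumes, we find that \eqref{eq:lower} holds for all but a fraction $C(\theta+\eta+1/L)$ of the pairs in $B_r\times B_r$. The argument of the preceding paragraph with the straight curves $a+s\xi$ gives the reverse inequality. So outside such a fraction
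\begin{equation}\label{eq:pairs}
\big||\tilde y(b)-\tilde y(a)|-|b-a|\big|\le Lr\bar d .
\end{equation}

Choose $\theta$, $\eta$ and $1/L$ small. By Fubini's theorem there are points $a_0,\dots,a_3$ within $r/100$ of $p$ and $p+\frac r2e_i$, respectively, such that \eqref{eq:pairs} holds for all pairs $(a_i,a_j)$ and, for $x$ in a set of relative measure $0.99$, for all pairs $(a_i,x)$. Define the matrix $F$ by $F(a_i-a_0)=\tilde y(a_i)-\tilde y(a_0)$. Polarization gives
\[
F^TF=\Id+O(\bar d),\qquad F^T(\tilde y(x)-\tilde y(a_0))=x-a_0+O(r\bar d).
\]
Thus $F=R+O(\bar d)$ with $R\in O(3)$. As $|\tilde y(x)-\tilde y(a_0)|\le Cr$, we can take $\iota(x)=\tilde y(a_0)+R(x-a_0)$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $\eps\ge h^4$. There are a set $\omega\subset\Omega$ containing the broken cells and a smooth map $R:\R^2\to\R^{3\times3}$ with $|R|\le C$ and
\[
\Per(\omega)\le Ch^4/\eps,\qquad\|\nabla R\|_{L^2(\Omega\setminus\omega)}\le Ch,\qquad\|\nabla\tilde y-R\|_{L^2(\Omega\setminus\omega)}\le Ch^2|\log h| .
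\]
\end{proposition}

\begin{proof}
Put $r_0=h/10$. Let $X$ be the set of $x\in\Sigma$ such that, for some $r\in[\eps/20,r_0]$, the ball $B_{100r}(x)$ contains the centers of more than $\eta r^2/\eps^2$ broken cells. By Vitali's lemma, $X$ is covered by finitely many balls with radii $s_i\le Ch$ and $\sum s_i^2\le C\cA$. In the variables $(x',z)$ they have perimeter at most $Cs_i^2/h$. Let $\omega$ be the part of their union in $\Omega$.

Fix $x\notin X$ and let $\cM d$ be the maximal function of $d$ in $\R^3$. Lemma~\ref{lem:local} applies, with $\bar d\le C\cM d(x)$, to each ball $B=B_r(p)$ with $r\in[\eps/20,r_0]$, $|p-x|\le6r$ and $B_{5r}(p)\subset\Sigma$. Let $R_B$ be the linear part of the isometry. If two such balls overlap in at least $1/8$ of the larger one, their isometries differ by at most $Cr\cM d(x)$ on $1/10$ of it. Hence $|R_B-R_{B'}|\le C\cM d(x)$.

This applies to consecutive balls $B^k$ with radii $r_k=0.9^kr_0$ and centers $(x',(1-0.9^k)x_3)$. After $m\le C|\log h|$ steps we reach $r_m\in[\eps/20,\eps/10]$. The ball $B^m$ lies in the cells adjacent to that of $x$. These are intact and satisfy $d\le C\cM d(x)$, so $|\nabla\tilde y-\nabla\tilde y(x)|\le C\cM d(x)$ on $B^m$. It follows that $|R_{B^m}-\nabla\tilde y(x)|\le C\cM d(x)$, and therefore
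\[
|R_{B^0}-\nabla\tilde y(x)|\le C|\log h|\,\cM d(x).
\]

Let $\psi_j$ be a partition of unity subordinate to the discs of radius $r_0/2$ around the points $q_j\in\frac{r_0}4\Z^2$, with $|\nabla\psi_j|\le C/h$. Put $R=\sum\psi_jR_j$, where $R_j=R_{B_{r_0}(q_j,0)}$ if Lemma~\ref{lem:local} applies to this ball, and $R_j=\Id$ otherwise. If $x\notin X$ and $x'$ lies in the $j$-th disc, then $|R_j-R_{B^0}|\le C\cM d(x)$. Thus $h|\nabla R|+|R-R_{B^0}|\le C\cM d$ outside $X$. Finally, $\|\cM d\|_{L^2(\Omega)}\le Ch^2$ by \eqref{eq:area}.
\end{proof}

\subsection{Compactness and the discrete strain}
Let $\chi_n$ be the indicator function of the intact cells of $y_n$, and put $F_n=\nabla\tilde y_n$.

\begin{proposition}\label{prop:compact}
Suppose that $h^4/\eps\to0$, or that
\begin{equation}\label{eq:elastic}
\int_\Omega\dist^2(\bar\nabla y_n,SO(3)Z)\le Ch^4 .
\end{equation}
In the first case $U_n$ coincides, outside sets $\omega_n$ with $\Per(\omega_n)\le Ch^4/\eps$, with functions $\hat U_n$ which are bounded in $W^{1,3/2}(\Omega)$. In the second case $\hat U_n:=U_n$ is bounded in $H^1(\Omega)$. In both cases $\bar\nabla y_n\to Z$ in measure. Along a subsequence, $\hat U_n\wto(u-z\nabla v,v)$ with $\|u\|_{H^1_0(S)}+\|v\|_{H^2_0(S)}\le C$, and
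\begin{equation}\label{eq:green}
\frac{\chi_n}{2h^2}(F_n^TF_n-\Id)_{\alpha\beta}\wto(G_1+zG_2)_{\alpha\beta}\quad\text{in }L^2(\Omega).
\end{equation}
\end{proposition}

\begin{proof}
Put $H_n=(F_n-\Id)/h$. In the variables $(x',z)$,
\begin{equation}\label{eq:DU}
\partial_\beta U_{n,\alpha}=h^{-1}(H_n)_{\alpha\beta},\quad\partial_zU_{n,\alpha}=(H_n)_{\alpha3},\quad\partial_\alpha U_{n,3}=(H_n)_{3\alpha},\quad\partial_zU_{n,3}=h(H_n)_{33}.
\end{equation}
Moreover,
\begin{equation}\label{eq:expand}
\tfrac1{2h^2}(F_n^TF_n-\Id)=h^{-1}\sym H_n+\tfrac12H_n^TH_n,
\end{equation}
and by \eqref{eq:area} the left hand side is bounded in $L^2$ on the intact cells.

In the first case take $R_n$ from Proposition~\ref{prop:rigid}. Outside the exceptional set $F_n$ and $R_n$ are bounded, so the integral of $|(F_n-R_n)/h|^3$ there is at most $Ch|\log h|^2$. In particular $(R_n-\Id)/h\to0$ in measure on $\{x'\notin\bar S\}$. Apply Theorem~\ref{thm:known}\,c) with $p=2$ to the columns of $(R_n-\Id)/h$. This gives enlarged sets $\omega_n$ such that $\chi_{\Omega\setminus\omega_n}H_n$ is relatively compact in $L^3$. By \eqref{eq:expand}, $h^{-1}\sym H_n$ is bounded in $L^{3/2}(\Omega\setminus\omega_n)$. In view of \eqref{eq:DU}, a second application with $p=3/2$ produces $\hat U_n$, after another enlargement of $\omega_n$.

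In the second case take $R_n$ from Theorem~\ref{thm:known}\,b) and put $\omega_n=\emptyset$. By the boundary condition, $(R_n-\Id)/h$ is bounded in $H^1$, so $H_n$ is relatively compact in $L^2$. Since $2\sym(R_n-\Id)=-(R_n-\Id)^T(R_n-\Id)$, the sequence $h^{-1}\sym H_n$ is bounded in $L^2$. Korn's inequality bounds $U_n$ in $H^1$.

In both cases $\bar\nabla y_n\to Z$ in measure by \eqref{eq:interp}. Along a subsequence, $\chi_{\Omega\setminus\omega_n}H_n\to H$ in $L^2$, $\hat U_n\wto\hat U$, and $\chi_n\chi_{\Omega\setminus\omega_n}\nabla U_n\wto\nabla\hat U$. By \eqref{eq:DU} we have $(\sym\nabla\hat U)e_3=0$, so $\hat U=(u-z\nabla v,v)$, and $He_\alpha=\partial_\alpha v\,e_3$. Passing to the limit in \eqref{eq:expand} gives \eqref{eq:green}. In particular $G_1$ and $G_2$ are bounded in $L^2$. As $u$ and $v$ vanish outside $S$, this yields the bounds on $v$ and $u$.
\end{proof}

On intact cells write $\bar\nabla y_n=\bar R_n(Z+h^2\bar G_n)$, where $\bar R_n$ is the nearest rotation, and put $\bar G_n=0$ on broken cells. Then $\bar G_n$ is bounded in $L^2(\Omega)$. Let
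\[
\cN=\{(F+b\otimes e_3)Z+(c,\dots,c):\ F^T=-F,\ b,c\in\R^3\}.
\]
For coercive potentials the limiting strain was identified in \cite{BrS}. The following argument uses only bond lengths and is therefore insensitive to cracks.

\begin{proposition}\label{prop:strain}
Along the subsequence of Proposition~\ref{prop:compact}, every weak limit $\bar G$ of $\bar G_n$ satisfies $\bar G-\cG_z(G_1,G_2)\in\cN$ almost everywhere.
\end{proposition}

\begin{proof}
Put $\lambda_{ij}(B)=(B_i-B_j)\cdot(\xi^i-\xi^j)$. On an intact cell with $A=\bar\nabla y_n$,
\[
\tfrac1{2h^2}\big(|A_i-A_j|^2-|\xi^i-\xi^j|^2\big)=\lambda_{ij}(\bar G_n)+O(h^2|\bar G_n|^2).
\]
Suppose that $\xi^i-\xi^j=\xi^k-\xi^l$ and, if $\nu<\infty$, that $\xi^k-\xi^i$ is horizontal. The bond $(k,l)$ of a cell is the bond $(i,j)$ of its translate by $\eps(\xi^k-\xi^i)$. In the variables $(x',z)$ this translation tends to zero, and so does the measure of the broken cells. Hence $\lambda_{ij}(\bar G)=\lambda_{kl}(\bar G)$. The same relations hold for $\cG_z(G_1,G_2)$, because the symmetric gradient of \eqref{eq:field} does not depend on $\xi'$ and is constant if $\delta=0$.

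Let $\pi$ be the trilinear field on the unit cube with nodal values $\bar G-\cG_z(G_1,G_2)$, and put $e=\sym\nabla\pi$. On an intact cell, $(F_n^TF_n-\Id)/2h^2$ is the symmetric gradient of the trilinear field with nodal values $\bar G_n$, up to $O(h^2|\bar G_n|^2)$. Average \eqref{eq:green} over cells if $\nu=\infty$, and over horizontal sections of cells if $\nu<\infty$. This gives $e_{\alpha\beta}(0)=0$, and also $\partial_3e_{\alpha\beta}(0)=0$ if $\nu<\infty$.

For an edge or face diagonal with direction $\zeta=\xi^i-\xi^j$, the value of $\lambda_{ij}$ for $\pi$ is $\zeta\cdot e\zeta$ at its midpoint. The relations above thus show that $\partial_\alpha e_{ii}\equiv0$ for $\alpha\ne i$, and that $\partial_ke_{ij}(0)=0$ whenever $k\notin\{i,j\}$. The first fact removes the cubic terms of $\pi$. The second removes the quadratic ones, since $\partial_i\partial_k\pi_i=\partial_ke_{ii}$, and $\partial_j\partial_k\pi_i=\partial_je_{ik}+\partial_ke_{ij}-\partial_ie_{jk}$ for distinct $i,j,k$. So $\pi$ is affine with $e_{\alpha\beta}=0$, which is the claim.
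\end{proof}

\subsection{Test functions which follow the fragments}
Pieces of the plate may detach and move far away, so $|\tilde w_n|^2$ need not be equi-integrable. We now locate these pieces. In this subsection we assume
\begin{equation}\label{eq:brittle}
\gamma:=h^{7/2}/\eps\to0,\qquad \eps/\rho\to0,\quad\text{where }\rho:=h^{3/2}.
\end{equation}
Then $\cA\le C\gamma\rho$, $\Per(\omega_n)\le C\gamma h^{1/2}$ and $\gamma\ge h^2$.

\begin{lemma}\label{lem:cover}
There is a decomposition $\Omega=X_1\cup X_2\cup X_3$ such that $\|\tilde w_n\|_{L^3(X_1)}\le C$, $|X_2|\le C\gamma h^2$, and $\tilde y_n(X_3)$ is covered by balls whose radii are at least $\rho$ and sum to at most $C\gamma$.
\end{lemma}

\begin{proof}
Tile $\Sigma$ by cubes of side $h$. Those on which $\tilde w_n=0$ are put into $X_1$. Subdivide the others dyadically down to a side length in $[\rho,2\rho)$. For a cube $Q$ of side $r$ let $\cA(Q)$ be $\eps^2$ times the number of broken cells meeting $Q$. The pairs $(a,x)\in Q\times Q$ for which $[a,x]$ meets a given cell have measure at most $C\eps^2r^4$. Hence there is $m_Q\in\R^3$ with
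\[
|\{x\in Q:|\tilde y_n(x)-m_Q|>2r\}|\le C_1r\cA(Q).
\]
Call $Q$ regular if $C_1\cA(Q)\le r^2/20$. There are at most $C\cA/r^2$ irregular cubes of side $r$. If $Q$ and its child $Q'$ are both regular, then $|m_Q-m_{Q'}|\le3r$.

Let $X_2$ consist of the irregular cubes of the last generation and of the points of the other cubes of that generation at which $|\tilde y_n-m_Q|>2r$. Its volume in $\Sigma$ is at most $C\rho\cA\le C\gamma h^3$, as required.

For any remaining point $x$ let $Q^*$ be the largest cube containing $x$ which is regular together with all its descendants containing $x$, and let $r^*$ be its side. Then $|\tilde y_n(x)-m_{Q^*}|\le8r^*$. We put $x$ into $X_3$ in two cases.

The first case is $r^*<h$. Then the parent of $Q^*$ is irregular, so the sides of these cubes sum to at most $\sum_rC\cA/r\le C\cA/\rho\le C\gamma$.

The second case is that $r^*=h$ and $\omega_n$ fills more than half of $Q^*$. For $z$ in a set of measure $3/4$, the horizontal section of $\omega_n$ has perimeter at most $4\Per(\omega_n)$, and hence area at most $C\gamma^2h$. Each cube in question contains a part of $\omega_n$ of measure at least $h^2/4$ at these heights. So there are at most $C\gamma^2/h$ such cubes, and their sides sum to at most $C\gamma^2$.

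All other points are put into $X_1$. For them $r^*=h$, and on at least $2/5$ of $Q^*$ we have both $|\tilde y_n-m_{Q^*}|\le2h$ and $|\tilde w_n|\le|\hat U_n|$. Thus $|\tilde w_n(x)|\le C+C\fint_{Q^*}|\hat U_n|$. Since $W^{1,3/2}(\Omega)\subset L^3(\Omega)$, the bound on $X_1$ follows.
\end{proof}

Now let $y_n$ depend on $t\in[0,T']$, with
\begin{equation}\label{eq:apriori}
\sup_{t\le T'}\big(h^{-4}E_n(y_n(t))+\|\partial_tw_n(t)\|_n+\|w_n(t)\|_n\big)\le C .
\end{equation}
The balls of Lemma~\ref{lem:cover} may change erratically in time. The rising sun construction of F.~Riesz replaces their projections by a cut-off function with controlled time derivative.

\begin{lemma}\label{lem:sun}
Let $e\in\R^2$ be a unit vector and put $\lambda=\gamma^{-1/4}$. There are functions $\Theta_n(t,s)$ on $[0,T']\times\R$, smooth in $s$ and Lipschitz together with their $s$-derivatives, such that $\vartheta_n=\partial_s\Theta_n$ satisfies
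\begin{equation}\label{eq:sun}
0\le\vartheta_n\le1,\qquad\int_\R\vartheta_n\,ds\le C\gamma^{1/2},\qquad|\partial_s\vartheta_n|\le C/\rho,\qquad|\partial_t\Theta_n|\le\lambda\vartheta_n .
\end{equation}
Moreover, for every $L$ the functions $\chi_{Y_n}|\tilde w_n|^2$ are equi-integrable on $(0,T')\times\Omega$, where $Y_n=\{|\tilde y_n|\le L,\ \vartheta_n(t,e\cdot\tilde y_n')\ne1\}$.
\end{lemma}

\begin{proof}
For $x\in\Omega$ put
\[
m(x)=\sup_t|\tilde w_n(t,x)|^2,\qquad s_x(t)=\inf_{t'}\big(e\cdot\tilde y_n'(t',x)+\lambda|t-t'|\big).
\]
By \eqref{eq:apriori} we have $\int_\Omega m\le C$. The function $s_x$ is $\lambda$-Lipschitz. It equals $e\cdot\tilde y_n'(t,x)$ unless the maximal function in time of $|\partial_t\tilde y_n(\cdot,x)|$ exceeds $\lambda$ at $t$. The set $Y_n'$ of such $(t,x)$ has measure at most $Ch^2/\lambda^2$.

Let $\mu_t$ be the image of the measure $\gamma^{1/2}m\,dx'dz$ under $x\mapsto s_x(t)$. Define
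\[
M_t(s)=\mu_t\big((-\infty,s+2\rho)\big),\qquad\Theta(t,s)=\inf_{a\ge0}\big(M_t(s-a)+a\big).
\]
Then $\Theta$ is nondecreasing and $1$-Lipschitz in $s$, and $0\le\Theta\le C\gamma^{1/2}$. From $M_t$ it inherits the inequality $\Theta(t',s)\le\Theta(t,s+\lambda|t-t'|)$. Let $\Theta_n$ be its mollification in $s$ with a standard kernel supported in $(-\rho,\rho)$. These properties persist and give \eqref{eq:sun}.

Call $\sigma$ heavy at time $t$ if $\mu_t([\sigma-\rho,\sigma+\rho])>4\rho$. In that case
\[
M_t(s')-s'>M_t(\sigma-3\rho)-(\sigma-3\rho)\qquad\text{for }|s'-\sigma|<\rho .
\]
Hence $\Theta(t,s)-s=\inf_{s'\le s}(M_t(s')-s')$ is constant for $|s-\sigma|<\rho$, and $\vartheta_n(t,\sigma)=1$.

Apply Lemma~\ref{lem:cover} at time $t$. The set $e\cdot\tilde y_n'(X_3)$ is covered by $C\gamma/\rho$ intervals of length $\rho$. Each of them which contains a point that is not heavy has $\mu_t$-measure at most $4\rho$. So the integral of $|\tilde w_n(t)|^2$ over those $x\in X_3$ with $(t,x)\in Y_n\setminus Y_n'$ is at most $C\gamma^{1/2}$. On $Y_n'$ and on $X_2$ we use that $|\tilde w_n|\le C_L/h$ in $Y_n$. Altogether, for every $k>0$,
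\[
\int_{Y_n\cap\{|\tilde w_n|>k\}}|\tilde w_n|^2\le C/k+C_L(\gamma+\lambda^{-2})+C\gamma^{1/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:test}
Let $\phi=\mu(t)\phi_0(x')$ with $\mu\in C_c^\infty([0,T'))$ and $\phi_0\in C_c^\infty(S)$, and let $L,\kappa>0$. There are functions $\phi_n(t,x')$ with compact support in $[0,T')\times S$, smooth in $x'$ and Lipschitz together with their spatial derivatives, such that:
\begin{itemize}
\item[a)] $\phi_n-\phi$, $\nabla(\phi_n-\phi)$, $\partial_t(\phi_n-\phi)$, $h\,\partial_t\nabla\phi_n$ and $\eps\nabla^3\phi_n$ tend to zero uniformly.
\item[b)] $\nabla^2\phi_n$ is uniformly bounded, and $\nabla^2\phi_n(t,\tilde y_n')\to\nabla^2\phi(t,x')$ in measure on $(0,T')\times\Omega$.
\item[c)] On $\{|\tilde y_n|\le L\}$ one has $|\tilde w_n||\nabla^2\phi_n(t,\tilde y_n')|\le\kappa|\tilde w_n|+f_n$, where $(f_n^2)$ is equi-integrable.
\end{itemize}
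\end{proposition}

\begin{proof}
We may assume $|\mu|\le1$. Approximating $\phi_0$ by a trigonometric polynomial, we find finitely many unit vectors $e^j$ and functions $k_j\in C_c^\infty(\R)$ with
\[
\Big|\nabla^2\phi_0(x')-\sum_jk_j(e^j\cdot x')\,e^j\otimes e^j\Big|\le\kappa/2\qquad\text{on }S .
\]
Let $\vartheta_n^j$ be the function of Lemma~\ref{lem:sun} for $e^j$, and let $\zeta\in C_c^\infty(S;[0,1])$ equal $1$ on the support of $\phi_0$. Put
\[
q_n^j(t,s)=\int_{-\infty}^s(s-\sigma)k_j(\sigma)\vartheta_n^j(t,\sigma)\,d\sigma,\qquad
\phi_n=\phi-\mu\,\zeta\sum_jq_n^j(t,e^j\cdot x').
\]
We use \eqref{eq:sun}, integrating by parts in $\sigma$ before differentiating in $t$. For bounded $s$ this gives
\[
|q_n^j|+|\partial_sq_n^j|\le C\gamma^{1/2},\quad|\partial_tq_n^j|\le C\gamma^{1/4},\quad|\partial_t\partial_sq_n^j|\le C\lambda\le Ch^{-1/2},\quad|\partial_s^3q_n^j|\le C/\rho ,
\]
which proves a). Moreover, uniformly,
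\[
\nabla^2\phi_n=\mu\,\zeta\Big(\nabla^2\phi_0-\sum_jk_j\vartheta_n^j\,e^j\otimes e^j\Big)+o(1).
\]
By Proposition~\ref{prop:compact}, $|\tilde y_n'-x'|/\rho=h^{1/2}|U_n'|\to0$ in measure. With \eqref{eq:sun} we infer that $\vartheta_n^j(t,e^j\cdot\tilde y_n')\to0$ in measure, and b) follows. Finally, for large $n$ we have $|\nabla^2\phi_n|\le\kappa$ wherever all $\vartheta_n^j$ equal $1$. So c) follows from Lemma~\ref{lem:sun}.
\end{proof}

\section{Proof of the main result}

\subsection{Outline of the proof}
The order of the steps is that of \cite{AMM,BuS}. Step~1 gives the energy bound, and Step~2 identifies the limiting displacements and strain. In Step~3 we test with functions of the deformed position, which makes the broken cells negligible. Step~4 yields the stress and the in-plane equation. Step~5 yields the out-of-plane equation and the initial velocity. Only this last step uses the condition $h^{7/2}/\eps\to0$ in full.

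\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{Step 1: Energy bound.} The quantity $\mathcal H=\frac12\|\partial_tw_n\|_n^2+h^{-4}E_n(y_n)$ satisfies
\[
\mathcal H'=\langle ge_3,\partial_tw_n\rangle_n\le C\|g(t)\|_\infty\sqrt{\mathcal H}.
\]
This gives \eqref{eq:apriori} for every $T'\in I_T$, as long as the solution exists. For fixed $n$ the positions and velocities stay in a compact set on which $E_n$ is finite, so the solution is global.

If (C) holds, then \eqref{eq:elastic} holds uniformly on $[0,T']$. The same is true if $h^5/\eps^3\to0$, since by \eqref{eq:area} there are then no broken cells for large $n$. Condition (G) will be used on broken cells only. After passing to a subsequence we may therefore assume either \eqref{eq:elastic}, or $h^{7/2}\ll\eps\le Ch^{5/3}$, which implies \eqref{eq:brittle}. Under \eqref{eq:elastic} the functions $\tilde w_n(t)$ are bounded in $H^1(\Omega)$, so Proposition~\ref{prop:test} holds with $\phi_n=\phi$. Also, Proposition~\ref{prop:compact} then bounds $\|w_n(0)\|_n$ in terms of the energy.

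\medskip
\textit{Step 2: Displacements and strain.} By \eqref{eq:apriori} and the Arzelà--Ascoli theorem, a subsequence of $\tilde w_n(t)$ converges weakly in $L^2(\Omega)$ for all $t$. By Proposition~\ref{prop:compact} the limit is $v(t)e_3$ with $v(t)$ locally bounded in $H^2_0(S)$, and the convergence holds in measure. It therefore holds in $L^q$ for $q<2$, and in $L^2$ under \eqref{eq:elastic}. By equicontinuity it is locally uniform in $t$. This proves (i) and the assertions on $v$ in (iii).

Let $\Pi$ be the orthogonal projection onto $\cN^\perp$. Since $|\Pi\cG_z(P,0)|\ge c|P|$, Korn's inequality shows that there is a unique $u_n(t)\in H^1_0(S;\R^2)$ which minimizes the $L^2(\Omega)$ norm of
\[
r_n(t)=\Pi\Big(\bar G_n(t)-\cG_z\big(\sym\nabla u_n(t)+\tfrac12\nabla v(t)\otimes\nabla v(t),-\nabla^2v(t)\big)\Big).
\]
It is the image of the remaining terms under a bounded linear operator. So $u_n$ is measurable and locally bounded in $t$. Fix $t$. Along any subsequence for which Proposition~\ref{prop:compact} applies to $y_n(t)$, Proposition~\ref{prop:strain} shows that $r_n(t)\wto0$ and that $u_n(t)$ converges weakly to the in-plane displacement found there. Hence, for the whole sequence,
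\[
r_n(t)\wto0,\qquad U_n'(t)-u_n(t)+z\nabla v(t)\to0\ \text{ in measure}.
\]
Extract weak-$*$ limits $u$ of $u_n$ and $\bar G$ of $\bar G_n$ in space and time. We obtain (ii), (iv) and, by dominated convergence,
\begin{equation}\label{eq:strain}
\bar G-\cG_z(G_1,G_2)\in\cN\qquad\text{almost everywhere.}
\end{equation}

Put $J_n=h^{-2}D_AW(z,\bar\nabla y_n)$ on intact cells and $J_n=0$ on broken ones. On intact cells $J_n=h^{-2}\bar R_nD_AW(z,Z+h^2\bar G_n)$, where $\bar R_n\to\Id$ and $h^2\bar G_n\to0$ boundedly in measure. If $\nu=\infty$, the two surface layers have vanishing measure. Hence $J_n\wsto J$ in $L^\infty_\loc(I_T;L^2(\Omega))$, where $J:B=Q_z[\bar G,B]$.

\medskip
\textit{Step 3: The weak form.} Let $\Phi(t,y)$ and $\nabla_y\Phi$ be Lipschitz, and let $\Phi$ vanish for $y'\notin S$ and for $t\ge T'$. Then $\varphi(t,x)=\Phi(t,y_n(t,x))$ vanishes on the clamped atoms. Put $\ell=\|\nabla_y\Phi\|_\infty$. On a broken cell $W\ge c\theta^2$, so (G) gives $|D_AW:\bar\nabla\varphi|\le C\ell W$. The integral of this is $O(\ell h^4)$. Moreover $\partial_t\varphi=\partial_t\Phi+h\nabla_y\Phi\,\partial_tw_n$. Testing \eqref{eq:newton} with $h^{-3}\varphi$ therefore yields
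\begin{equation}\label{eq:weak}
\begin{split}
\frac1h\int_0^{T'}\!\!\int_\Omega J_n:\bar\nabla\varphi
={}&\int_0^{T'}\big(\langle\partial_tw_n,(\partial_t\Phi)(t,y_n)\rangle_n+\langle ge_3,\varphi\rangle_n\big)\,dt\\
&+\langle\partial_tw_n(0),\varphi(0)\rangle_n+O(\ell h).
\end{split}
\end{equation}
Let $y^i$ be the deformed position of the $i$-th corner of a cell. By Step~2 and Proposition~\ref{prop:compact}, in measure,
\begin{equation}\label{eq:corners}
\bar\nabla y_n\to Z,\qquad(y^i)'\to x',\qquad y^i_3/h\to v+\bar z+\delta\xi^i_3 .
\end{equation}

\medskip
\textit{Step 4: The stress and the in-plane equation.} Take $\Phi=h\psi(t,y',y_3/h)$ with $\psi\in C_c^\infty((0,T')\times S\times\R;\R^3)$. The right hand side of \eqref{eq:weak} is bounded. On intact cells $\bar\nabla\varphi$ is bounded, and by \eqref{eq:corners} it converges in measure to $(\partial^\delta\psi(t,x',v+\bar z)\otimes e_3)Z$. Here $\partial^\delta$ is the centered difference quotient with step $\delta$ in the last variable, or the derivative if $\delta=0$. So the integral of $J$ against this field vanishes. Replace $\psi(t,x',s)$ by $\psi(t,x',s-v_k(t,x'))$ with smooth $v_k\to v$. Since $J$ depends on $z$ only through $\bar z$, we conclude that $J\perp(\R^3\otimes e_3)Z$ almost everywhere over $S$.

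By frame indifference $Q_z$ vanishes on infinitesimal rigid motions. Hence $J\perp\cN$, which means that $\bar G$ minimizes $Q_z$ on $\bar G+\cN$. With \eqref{eq:strain} we obtain
\begin{equation}\label{eq:stress}
\int_{-1/2}^{1/2}J:\cG_z(P,K)\,dz=N:P+M:K .
\end{equation}
Next take $\Phi=(\Psi(t,y'),0)$ with $\Psi\in C_c^\infty((0,T')\times S;\R^2)$. The same reasoning and \eqref{eq:stress} give $\iint N:\nabla\Psi=0$, that is, $\Div N=0$.

\medskip
\textit{Step 5: The out-of-plane equation.} Let $L$ be large and $\kappa>0$. Take $\phi$ and $\phi_n$ from Proposition~\ref{prop:test}, with $3L$ in place of $L$. Let $\tau\in C_c^\infty((-2,2);[0,1])$ equal $1$ on $[-1,1]$. We use \eqref{eq:weak} with
\[
\Phi=\tau(y_3/L)\,\Xi,\qquad\Xi(t,y)=\big(-y_3\nabla\phi_n(t,y'),\,\phi_n(t,y')\big).
\]
For fixed $L$ and $\kappa$ the constant $\ell$ is bounded in $n$. We may assume that $\langle\partial_tw_n(0),\psi e_3\rangle_n\to(1+\delta)\int_Sv^1\psi$ for some $v^1\in L^2(S)$ and all $\psi\in C_c(S)$. We have $\|y_n-(x',0)\|_n\le Ch$. By Proposition~\ref{prop:test}\,a), both $\varphi-\phi e_3$ and $(\partial_t\Phi)(t,y_n)-\partial_t\phi\,e_3$ therefore tend to zero in $\|\cdot\|_n$, uniformly in $t$. Also $\langle w_n(t),\phi_0e_3\rangle_n\to(1+\delta)\int_Sv(t)\phi_0$, and this convergence is weak-$*$ in $W^{1,\infty}(0,T')$. So the right hand side of \eqref{eq:weak} converges to
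\begin{equation}\label{eq:rhs}
(1+\delta)\Big(\int_0^{T'}\!\!\int_S(\partial_tv\,\partial_t\phi+g\phi)+\int_Sv^1\phi(0)\Big).
\end{equation}

For the left hand side consider an intact cell, with corners $y^i=\bar y+\eps A_i$ and $A=\bar\nabla y_n$. The affine field
\[
\Xi^0(y)=\big(-y_3\nabla\phi_n(\bar y'),\ \phi_n(\bar y')+\nabla\phi_n(\bar y')\cdot(y-\bar y)'\big)
\]
has skew symmetric gradient, so $J_n:(\Xi^0(y^i))_i=0$ by frame indifference. Therefore $J_n:\bar\nabla\varphi=J_n:(B+B^\tau)$, where
\[
B_i=\eps^{-1}\tau(\bar y_3/L)(\Xi-\Xi^0)(y^i),\qquad B^\tau_i=\eps^{-1}\big(\tau(y^i_3/L)-\tau(\bar y_3/L)\big)\Xi(y^i).
\]
For large $n$ we have $|B^\tau|\le C$, with $C$ independent of $L$ and $\kappa$. Moreover $B^\tau$ is supported in $\{|\tilde y_{n,3}|\ge L/2\}$, a set of measure at most $Ch^2/L^2$. So $B^\tau$ contributes at most $C/L$ to \eqref{eq:weak}.

Put $K_n=\nabla^2\phi_n(t,\tilde y_n')$. Since $\eps\nabla^3\phi_n\to0$, Taylor's formula gives, with uniform errors,
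\[
\frac{B_i}h=\tau(\bar y_3/L)\Big(-\frac{y^i_3}h\big(K_n+o(1)\big)A_i',\ \frac\eps{2h}A_i'\cdot\big(K_n+o(1)\big)A_i'\Big).
\]
By \eqref{eq:corners} and Proposition~\ref{prop:test}\,b), $\chi_nB/h$ converges in measure to $-\cG_z(v\nabla^2\phi,\nabla^2\phi)$. Furthermore $|\tilde y_n|\le3L$ where $B\ne0$, and $|y^i_3|/h\le|\tilde w_n|+C$. By Proposition~\ref{prop:test}\,c) we get $\chi_n|B|/h\le C\kappa|\tilde w_n|+f_n$ for large $n$, with $(f_n^2)$ equi-integrable. So the $L^2$ distance of $\chi_nB/h$ to its limit is eventually at most $C\kappa$. We let $n\to\infty$, then $\kappa\to0$ and $L\to\infty$, and use \eqref{eq:stress}. This shows that \eqref{eq:rhs} equals
\[
-\int_0^{T'}\!\!\int_S(vN+M):\nabla^2\phi .
\]
Testing $\Div N=0$ with $v\nabla\phi$ gives $-\int_SvN:\nabla^2\phi=\int_SN\nabla v\cdot\nabla\phi$, and \eqref{eq:vK} follows. The identity also shows that $\partial_t^2v\in L^1_\loc(I_T;H^{-2}(S))$ and $\partial_tv(0)=v^1$. Since $\partial_tv$ is locally bounded in $L^2(S)$, it is weakly continuous. This completes the proof of (iii).
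\end{proof}

\section{The stationary case and optimality}

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main} on $W$, $\eps_n$ and $h_n$, let $y_n$ be equilibria for a load $g\in C(\bar S)$ with $h^{-4}E_n(y_n)+\|w_n\|_n\le C$. Then a subsequence of $U_n$ converges in measure to $(u-z\nabla v,v)$, where $(u,v)$ is a stationary solution of \eqref{eq:vK}.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the constant solutions. The functions $u_n$ constructed in Step~2 do not depend on $t$.
\end{proof}

\subsection{A criterion for failure}
From now on $S=(-2,2)^2$, $g=0$, $W_\surf=0$ and $\nu=\infty$. Suppose that $(u,v)$ is a weak solution and $v$ does not depend on $t$. Testing \eqref{eq:vK} with $v$ and $2u$ gives $\iint\big(2Q_2(G_1)+\frac1{12}Q_2(G_2)\big)=0$, so $v=0$. In view of Proposition~\ref{prop:compact}, Theorem~\ref{thm:sharp} follows once we have equilibria which satisfy \eqref{eq:data} and for which $|\{|\tilde w_n|\ge1\}|$ is bounded below.

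Write $\sd=\dist(\cdot,SO(3)Z)$. On matrices with $\sum A_i=0$ fix a smooth frame indifferent function $W_0$ which equals $\sd^2$ near $SO(3)Z$, is positive elsewhere, and equals $|A|^{24}$ for large $|A|$. We take it invariant under the relabelings of the corners by rotations of the cube. The potential will be obtained by modifying $W_0$ in stages. Stage $n$ produces $h_n$ and $y_n$, and does not affect the cells of $y_1,\dots,y_{n-1}$. The constants $c,C$ do not depend on the stage, whereas $h$ is chosen small depending on all earlier stages.

Energies $\cE$ are now integrals in the unscaled variable $x$. Suppose that
\[
W^*\ge c\min\{\sd^2,1\},\qquad\sd^{24}\le C_*W^*,\qquad\int_YW^*(\bar\nabla y)\,dx\le\cE\le\Lambda h^5
\]
for a set $Y$ with $|Y|\ge h^{9/2}$. Then $\sd^{3/2}\le C(W^*)^{3/4}+C_*W^*$ and $\cE/|Y|\le\Lambda h^{1/2}$. For $h$ small depending on $C_*$ and $\Lambda$ we get
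\begin{equation}\label{eq:mean}
\Big(\fint_Y\sd^{3/2}\Big)^{2/3}\le C(\cE/|Y|)^{1/2},\qquad\fint_Y\sd^{24}\le1,
\end{equation}
with $C$ independent of $C_*$ and $\Lambda$.

\begin{lemma}\label{lem:slab}
Let $I\subset[-\frac h2,\frac h2]$ be an interval of length at least $h/3$, and let $\int_{\R^2\times I}W^*(\bar\nabla y)\le\cE\le\Lambda h^5$. For small $h$ we have $|\tilde w|\le C(\cE/h^5)^{1/2}+C$ on $\R^2\times I$. If $|\tilde w|\ge C_0$ at some point of $\R^2\times I$, then $|\tilde w|\ge1$ on $B\times I$ for a disc $B$ whose radius depends only on $\Lambda$. The constants $C$ and $C_0$ do not depend on $C_*$ or $\Lambda$.
\end{lemma}

\begin{proof}
Let $m(x')$ be the average of $\tilde w$ over $I$, mollified at scale $h$, and let $Q=(x'+(-h,h)^2)\times I$. By \eqref{eq:mean} and Morrey's inequality on $Q$ we have $|\tilde w-m|\le C$. By Theorem~\ref{thm:known}\,a), $|\nabla^2m(x')|\le Ch^{-2}(\fint_Q\sd^{3/2})^{2/3}$. With \eqref{eq:mean} for $Y=D\times I$ this gives $\|\nabla^2m\|_{L^{3/2}}\le C(\cE/h^5)^{1/2}$. As $m$ is supported in $D$, the same bound holds for $\|m\|_{C^{0,2/3}}$. Both claims follow.
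\end{proof}

We also note that for $\phi\in C_c^\infty(S)$ the deformation $y_\phi=\mathrm{id}+h(-x_3\nabla\phi,\phi)$ satisfies $\sd(\bar\nabla y_\phi)\le C_\phi h^2$.

\subsection{The truss}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,a)]
We look for a potential
\[
W_\cell(A)=\Gamma(W_0(A))+\frac14\sum_{\alpha=1}^2\ \sum_{\xi^i-\xi^j=e_\alpha}V_\alpha(|A_i-A_j|)
\]
with smooth $\Gamma$ and $V_\alpha\ge0$, where $\Gamma(s)=s$ on $[0,1]$, $\Gamma\ge1$ on $[1,\infty)$, $V_\alpha=0$ on $[0,2]$, and
\begin{equation}\label{eq:loglip}
s|\Gamma'(s)|\le C\Gamma(s),\qquad r|V_\alpha'(r)|\le C(1+V_\alpha(r)).
\end{equation}
These properties imply (N) and (G). We start from $\Gamma(s)=s$ and $V_\alpha=0$. At the beginning of each stage these formulas still hold for large arguments, so $W^*=\Gamma(W_0)$ is as above. Let $h=k^{-2}$, $\eps=k^{-7}$ and $\rho=h^{3/2}$ with a large even integer $k$. Deformed lengths of lattice edges are measured in units of $\eps$.

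\medskip
\textit{Step 1: Cutting.} In the lattice plane $x_3=0$ join $O=(1,0)$ by straight paths to the anchors
\[
p_0=(0,0),\qquad p_1=(2+\eps,0),\qquad p_{2,3}=(1,\pm(2+\eps)).
\]
The last three anchors are clamped. Lengthen their paths by fixed rectangular detours, so that the $i$-th path has length $|p_i-e_3|+O(\eps)$ and the paths meet only at $O$. This is possible since $1<\sqrt5$ and $2<\sqrt6$.

Shorten each straight segment of the paths by $3\rho$ at both ends. The atoms in the prism with this axis and a square cross section of side $2\rho$ form a \emph{bar}. The other atoms of the paths, except the anchors, are \emph{string atoms}. They form a bounded number of strings, each with a number of atoms of order $\rho/\eps=h^{-2}$, which join a bar to a bar, to $O$, or to an anchor. All remaining atoms form the \emph{plate}.

The bars and the plate are called bodies. The energy $\cE$ of a body is the sum of those terms of $hE_n$, for the current $\Gamma$ and $V_\alpha$, which involve only its own atoms. Every edge of a body belongs to a cell of that body. So $\cE\le\Lambda h^5=\Lambda\eps^3h^{-11/2}$ implies, for small $h$, that
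\begin{equation}\label{eq:body}
W_0<h^{-6}\text{ on the cells of the body, and its edges have length at most }h^{-1/4}.
\end{equation}

\medskip
\textit{Step 2: Equilibria of the bodies.} Write a bar as $[0,l]\times[-\rho,\rho]^2$ and put $\mathsf S=\mathrm{diag}(1,-1,-1)$. To exclude buckling we consider only deformations of the bar with $y(\mathsf Sx)=\mathsf Sy(x)$, $y(0)=0$ and $y_1(le_1)\ge0$. We claim that for each body $\cE\le\Lambda h^5$ implies
\begin{equation}\label{eq:sup}
\|y-\mathrm{id}\|_\infty\le C(\cE/h^3)^{1/2}+Ch,
\end{equation}
with $C$ independent of $\Lambda$. For the plate, apply Lemma~\ref{lem:slab} to $\{\pm x_3\ge2\rho\}$. The remaining atoms are reached along vertical edges, at a cost $C\rho h^{-1/4}\le h$ by \eqref{eq:body}.

For a bar, cover it by cubes $Q_j$ of side $2\rho$, with bounded overlap and such that consecutive cubes share at least half of their volume. Theorem~\ref{thm:known}\,a) gives rotations $R_j$ with $\fint_{Q_j}|\nabla\tilde y-R_j|\le Cd_j$, where $d_j=(\fint_{Q_j}\sd^{3/2})^{2/3}$ is small by \eqref{eq:mean}. By symmetry the mean of $\partial_1\tilde y$ over $Q_j$ is parallel to $e_1$. Hence $|R_je_1\mp e_1|\le Cd_j$. The sign does not depend on $j$, because $R_j-R_{j+1}$ is small. By \eqref{eq:mean} for the whole bar, $\fint|\partial_1\tilde y\mp e_1|\le C(\cE/h^3)^{1/2}$. This controls the averages of $\tilde y$ over cross sections, on which $\tilde y$ oscillates by at most $h$ due to \eqref{eq:body}. The condition $y_1(le_1)\ge0$ selects the upper sign, and \eqref{eq:sup} follows.

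Now let $|F|\le Kh^4$ and minimize $\cE(y)-F\cdot(y(x_0)-x_0)$ over the compact set $\{\cE\le\Lambda h^5\}$. Here $x_0=p_0$ for the plate, while $x_0=le_1$ and $F$ is parallel to $e_1$ for a bar. Comparison with the identity and \eqref{eq:sup} give $\cE\le C(K+K^2)h^5$ for the minimizer. So the inequality constraints are inactive if $\Lambda=\Lambda(K)$ is large. For a bar the gradient of the functional is symmetric and orthogonal to all admissible symmetric variations, so it vanishes at all atoms except $0$. By translation invariance the reaction there is $-F$. We obtain equilibria of the plate under the load $F$, and of each bar under any axial end load of order $h^4$ and of either sign. They satisfy
\begin{equation}\label{eq:bodies}
\cE\le Ch^5,\qquad\|y-\mathrm{id}\|_\infty\le Ch .
\end{equation}

For the plate we take $F=T_0e_3$ with $T_0=Kh^4$. Fix $\phi$ with $\phi(0)=C_0+3$ and choose $K$ so large that $\cE(y_\phi)\le Kh^5$. Comparison with $y_\phi$ gives $y_3(p_0)\ge(C_0+2)h$. Then $|\tilde w|\ge C_0$ at $p_0+2\rho e_3$. By Lemma~\ref{lem:slab}, $|\{|\tilde w|\ge1\}|$ is bounded below.

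\medskip
\textit{Step 3: Assembly.} Deform the plate in this way and put $y(O)=y(p_0)+(1+\lambda h)e_3$, where $\lambda$ is a large constant. Call $[y(p_i),y(O)]$ the $i$-th leg and let $n_i$ be its direction. The points $p_1,p_2,p_3$ are not collinear. So there are tensions $T_1,T_2,T_3$ with $\sum_{i=0}^3T_in_i=0$ and $|T_i|\le Ch^4$, where $C$ does not depend on $\lambda$ for small $h$.

Give each bar of the $i$-th path its equilibrium shape under the tension $T_i$. By \eqref{eq:bodies}, the length of the leg exceeds the total length of these bars by an amount between $c\lambda h$ and $C\lambda h$. Move the bars rigidly so that their axes lie on the leg, in the order and orientation of the path, and divide the excess equally among the strings. Distribute the atoms of each string evenly. The edges along the strings, including those at their ends, are called \emph{active}. Their lengths are comparable to $h^{-1/2}$.

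Fix $\lambda$ so large that all bars, and all strings which do not end at an anchor, lie at least $h$ above every atom of the plate. The $j$-th atom of a string at an anchor $p_i$ has distance at least $cj\eps h^{-1/2}$ from $y(p_i)$. By \eqref{eq:body}, its neighbors in the plate are within $Cj\eps h^{-1/4}$ of $y(p_i)$. Consequently:
\begin{itemize}
\item every edge not contained in a body has length between $ch^{-1/2}$ and $Ch^{-7/2}$;
\item its length is at least $h^{-5/2}$, unless one of its ends is a string atom.
\end{itemize}

Finally, shift the string atoms other than $O$ slightly along their legs. The squared edge lengths are polynomials in these shifts. The polynomial of an active edge differs from that of every other edge with the same direction. Indeed, if both its ends are shifted, no other edge depends on both shifts. If only one end is shifted, the only other edge in the same direction at this atom is the next active edge, which depends on a further shift. So we can arrange that no active edge has the same length as another edge with the same direction.

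\medskip
\textit{Step 4: Modification of the potential.} On every cell not contained in a body we have $W_0\in[h^{-11},h^{-85}]$. Change $\Gamma$ on $[h^{-6},h^{-170}]$ so that $\Gamma=1$ on this interval. This can be done with $\log\Gamma$ uniformly Lipschitz in $\log s$. These cells then exert no force through $\Gamma$. There are at most $C\rho/\eps^2$ of them, so their energy is at most $C\rho\eps=Ch^5$.

Next add to $V_\alpha$ a bump with support in $[h^{-1/3},h^{-1}]$, of height at most $2h^{-7/2}$ and at least $h^{-7/2}$ on the range of the active lengths. We require $\eps^2V_\alpha'=T_i$ at the lengths of the active edges with direction $e_\alpha$ on the $i$-th leg, and $V_\alpha'=0$ at the lengths of all other edges with this direction which fall in the support. These are finitely many conditions at distinct points, and the prescribed values satisfy $r|V_\alpha'(r)|\le Ch^{-1/2}h^{-3}$. So they can be met with $\log(1+V_\alpha)$ uniformly Lipschitz in $\log r$, and \eqref{eq:loglip} persists. By \eqref{eq:body} and Step~3, only edges at string atoms lie in the support. Their energy is at most $Ch^{-2}\eps^3h^{-7/2}=Ch^5$.

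Neither modification affects the bodies, and the edges outside the bodies are too long to feel the bumps of earlier stages. Thus each string on the $i$-th leg transmits exactly the tension $T_i$, and there are no other forces between different parts. Every free atom is in equilibrium, and $E_n(y)\le Ch^4$. Finally $|w|\le C$ on the plate, while the other atoms satisfy $|w|\le C/h$ and make up a fraction at most $C\rho^2/h=Ch^2$ of the free atoms. So \eqref{eq:data} holds. The modifications of later stages take place at larger and larger arguments. They define a smooth potential for which all $y_n$ are equilibria.
\end{proof}

\subsection{Necessity of a growth condition}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,b)]
We take $W_\cell=W_0+\sum_nb_n$ with smooth frame indifferent bumps $b_n\ge0$ whose supports escape to infinity. Then (C) holds, and Lemma~\ref{lem:slab} applies with $W^*=W_0$. Put $\lambda=8C_0$. At stage $n$ choose $a$ much larger than all matrices that occurred before, and then $h^{-1}$ large and even, with $\eps=h^3$. With $R=1/(\lambda h)$ consider the cylindrical bending
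\[
c(x)=\big((R-x_3)\sin(x_1/R),\ x_2,\ R-(R-x_3)\cos(x_1/R)\big).
\]
Choose $\phi\in C_c^\infty(S)$ equal to $\lambda x_1^2/2$ near $[-1,1]^2$. There $c=y_\phi+O(h^2)$ in $C^1$. Cutting off the remainder gives a deformation with $\sd\le Ch^2$ which equals $c$ over $[-1,1]^2$. On the atoms of the rod $[-1,1]\times[0,\eps]^2$ replace it by $c(x_1,ax_2,x_3)$, and call the result $y^*$. This changes $O(1/\eps)$ cells. So the energy of $y^*$ for the current potential is at most $Ch^5+C_n\eps^2$, where $C_n$ does not depend on $h$. For small $h$ this is at most $Ch^5$. The discrete gradients of all cells of the rod lie on one orbit $SO(3)A^*$ with $|A^*|\ge a$.

Let $b_n$ be a function of $\dist(A,SO(3)A^*)$ with support in $(\sigma,3\sigma)$. Take $\sigma$ so small that $b_n$ vanishes on all cells of $y^*$. Take the value at $2\sigma$ so large that a single cell with this distance costs more than the whole energy of $y^*$. Minimize the energy among all deformations for which the distance is at most $2\sigma$ on each cell of the rod. The minimizer $y_n$ has $E_n(y_n)\le Ch^4$ and the constraint is inactive, so $y_n$ is an equilibrium. It satisfies \eqref{eq:data} by Proposition~\ref{prop:compact}.

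Neighboring cells of the rod share a nondegenerate face. As $\sigma\to0$ for fixed $h$, the rod therefore approaches a rigid copy of its shape under $y^*$. For small $\sigma$ we get
\[
|y_n(e_1)+y_n(-e_1)-2y_n(0)|\ge\lambda h/2 .
\]
Hence $|w_n|\ge C_0$ at one of these three atoms, and Lemma~\ref{lem:slab} completes the proof.
\end{proof}

\end{document}
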